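\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\S{{\mathbb{S}}}
\def\CP{{\mathbb{CP}}}
\def\Mod{{\rm Mod}}
\def\G{{\mathcal{G}}}

\begin{document}

\title[Lefschetz fibrations and four-manifolds]
{Lefschetz fibrations and an invariant of four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find an obstruction to Lefschetz fibrations of small genus which lies in the fourth homology of the fundamental group and is not detected by the rank of that group. To measure it, we define the genus of a closed oriented $4$-manifold as the least genus of a Lefschetz fibration over the sphere stably diffeomorphic to it. We construct manifolds of arbitrarily large genus whose fundamental groups have three generators. In the other direction, the genus is always finite, and it is bounded in terms of the fundamental group if the third and fourth homology of that group are finitely generated. If the universal cover is not spin and the fundamental class vanishes in group homology, the genus is comparable to the rank.
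\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Gompf~\cite{g} and Donaldson~\cite{d}, any finitely presented group $\Gamma$ occurs as the fundamental group of a Lefschetz fibration over $\S^2$. Direct constructions were given in~\cite{abkp} and by Korkmaz~\cite{k}, who called the least fiber genus of such a fibration with a section the genus $g(\Gamma)$ of $\Gamma$. Later papers improved the upper bounds for $g(\Gamma)$~\cite{ko}, or controlled further data: $(-1)$-sections~\cite{km}, spin structures~\cite{ab} and the slope~\cite{ac}. Baykur and Hamada~\cite{bh} realized every signature. The lower bounds in~\cite{k} start from the fact that the fundamental group of the fiber maps onto $\Gamma$.

Behind these results is the question of how much topology a Lefschetz fibration of a given genus can carry. After the fundamental group, the next thing to prescribe is the stable diffeomorphism type. By Kreck~\cite{kr}, the stable type of a closed oriented $4$-manifold $M$ is governed by a bordism class, whose leading term is the image of the fundamental class in $H_4(\pi_1(M))$. We write $g(M)$ for the least genus of a Lefschetz fibration over $\S^2$, with a section, of the same stable type as $M$.

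Our main result is that the class in $H_4$ is a second source of large genus. For each $g$ we construct a group with three generators and a class in its fourth homology that no Lefschetz fibration of genus $2,\dots,g$ represents, over any base and even up to multiples. Thus, although every closed oriented $4$-manifold is dominated by a symplectic one~\cite{fp}, bounded fiber genus is not enough to dominate those with three-generator fundamental group. We complement this with upper bounds. They show that, when the universal cover is not spin, only the rank and the class in $H_4$ can make $g(M)$ large. Even the finiteness of $g(M)$ needs a construction, because the blow-ups in Donaldson's theorem change the stable type.

The obstruction is an algebraic form of the filling arguments used in waist inequalities, as in Gromov~\cite{gr}. Those apply to hyperbolic manifolds of large injectivity radius, whose fundamental groups have large rank. We transplant them to a group of rank at most three by a chain map of universally bounded size, built from projections to cosets in the manner of~\cite{ho,fps}. For the upper bounds we start from Baykur's decomposition of a $4$-manifold into two Lefschetz fibrations~\cite{b}, and remove the negative Dehn twists without changing the bordism class. The building block is modelled on Korkmaz's factorization of an involution~\cite{k1}. We combine it with the displacement trick of~\cite{bip}; commutators were used to produce positive factorizations in~\cite{bmv}.

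Section~\ref{s2} states the results. In Section~\ref{s3} we cut a Lefschetz fibration into pieces of bounded complexity, and in Section~\ref{s4} we prove the main theorem. Section~\ref{s5} contains the upper bounds. Section~\ref{s6} lists what remains open.

\section{Preliminaries and the statement of the main results}\label{s2}

Manifolds are smooth, oriented and connected. A Lefschetz fibration has at most one critical point in each fiber, is relatively minimal, and may have no critical points; see~\cite{gs} for background. If $X$ is a closed $4$-manifold and $\rho:\pi_1(X)\to\Gamma$ is a homomorphism, then $\rho_*[X]\in H_4(\Gamma)$ denotes the image of the fundamental class.

\begin{theorem}\label{thm:main}
For every $g\geq 2$ there are a finitely presented group $\Gamma$ with three generators and a closed $4$-manifold $M$ with $\pi_1(M)\cong\Gamma$, together with a linear map $\kappa:H_4(\Gamma;\Q)\to\Q$ that is nonzero on the class of $M$, with the following property. If $X$ is a Lefschetz fibration over a closed surface, with fiber genus between $2$ and $g$, then $\kappa(\rho_*[X])=0$ for every $\rho:\pi_1(X)\to\Gamma$. In particular, every map $X\to M$ has degree zero.
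\end{theorem}

Two closed $4$-manifolds are \emph{stably diffeomorphic} if they become diffeomorphic, preserving orientations, after connected sum with some, possibly different, numbers of copies of $\S^2\times\S^2$. The \emph{genus} $g(M)$ is the least genus of a Lefschetz fibration over $\S^2$, with a section, whose total space is stably diffeomorphic to $M$.

\begin{theorem}\label{thm:genus}
Let $M$ be a closed $4$-manifold, let $\Gamma=\pi_1(M)$, and let $n$ be the least number of generators of $\Gamma$.
\begin{enumerate}
\item[(a)] $g(M)$ is finite.
\item[(b)] If $H_3(\Gamma;\Z)$ and $H_4(\Gamma;\Z)$ are finitely generated, then $g(M)$ is bounded by a constant depending only on $\Gamma$.
\item[(c)] If the universal cover of $M$ is not spin and the class of $M$ in $H_4(\Gamma;\Z)$ is zero, then $n/2\leq g(M)\leq 2n+C$, where $C$ is a universal constant.
\item[(d)] $g(M)$ is unbounded among manifolds with $n\leq3$ and non-spin universal cover.
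\end{enumerate}
\end{theorem}

We compute $H_*(\Gamma;\Q)$ with the alternating complex $C_*(\Gamma)$. It is spanned over $\Q$ by \emph{simplices} $[\gamma_0,\dots,\gamma_j]$ with $\gamma_i\in\Gamma$. These are invariant under left translation, and change sign when two entries are exchanged. For a subgroup $\Phi$, the complex $C_*(\Phi)$ is the subcomplex spanned by the simplices with all $\gamma_0^{-1}\gamma_i\in\Phi$.

\begin{lemma}\label{lem:G}
For every $k\geq2$ there is a finitely presented group $G$, with generators $g_1,\dots,g_m$, $m\geq k$, such that
\begin{enumerate}
\item[(a)] every subgroup generated by at most $k$ elements is free;
\item[(b)] any $k$ of the $g_i$ are linearly independent in $H_1(G;\Q)$;
\item[(c)] some closed $4$-manifold represents a nonzero class in $H_4(G;\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Kapovich and Weidmann~\cite{kw} proved that a group with $k$ generators acting isometrically on a $\delta$-hyperbolic space is either free or has a nontrivial element of translation length at most $C(k)\delta$. By residual finiteness, there are closed hyperbolic $4$-manifolds $N$ whose shortest closed geodesic is arbitrarily long. So we can choose $N$ such that $\pi_1(N)$ satisfies (a).

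Let $G$ be the free product of $\pi_1(N)$ and the free group on $y_1,\dots,y_k$. Then (a) follows from the theorems of Kurosh and Grushko, and $N$ gives (c). As generators take the $y_j$ and the elements $h_iy_1^{t_{i1}}\cdots y_k^{t_{ik}}$, where the $h_i$ generate $\pi_1(N)$. Choosing the vectors $t_i\in\Z^k$ one at a time, each outside finitely many hyperplanes, gives (b).
\end{proof}

\section{Lefschetz fibrations}\label{s3}

The monodromy of a Lefschetz fibration can be arbitrarily complicated. However, all of this complexity can be put into a triangulation of the base.

\begin{proposition}\label{prop:cut}
For every $g\geq2$ there is an integer $D\geq1$ with the following property. Let $X\to S$ be a Lefschetz fibration over a closed surface, with fiber genus between $2$ and $g$, and let $\rho:\pi_1(X)\to\Gamma$ be a homomorphism. Then there are a triangulation of $S$ and a linear map $\tau\mapsto z_\tau$ from its simplicial chains to $C_{*+2}(\Gamma)$ such that
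\begin{enumerate}
\item[(a)] $\partial z_\tau=z_{\partial\tau}$, and $z_{[S]}$ represents $\rho_*[X]$;
\item[(b)] for every simplex $\tau$, the chain $z_\tau$ involves at most $D$ simplices.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to treat one fiber $F$, of genus at least two. Choose a finite presentation of $\Mod(F)$ whose generators include one Dehn twist of each topological type, and let $P_0$ be the presentation complex. Since $B{\rm Diff}^+(F)$ is a $K(\Mod(F),1)$ by~\cite{ee}, there is a $2$-connected map $P_0\to B{\rm Diff}^+(F)$. Pull back the universal bundle to $P_0$. Along the loop of each chosen twist attach a disc, and over it the standard neighborhood of a singular fiber with that monodromy. We obtain a family $\mathcal X\to P$ over a finite complex. Triangulate $P$ so that $P_0$ is a subcomplex and each critical value is interior to a triangle.

Identify $X$ with these models over small discs around its critical values. Over the rest of $S$ we have a bundle. Its classifying map can be deformed into $P_0$ relative to the boundary, by $2$-connectivity. Thus $X$ is the pull-back of $\mathcal X$ by a map $S\to P$ which sends each small disc homeomorphically to an attached disc, and the rest of $S$ to $P_0$. By relative simplicial approximation we may assume that this map is simplicial. Order the vertices of $S$.

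There are only finitely many simplicial maps from a standard simplex $\tau$ of dimension at most two to $P$. For each of them, the pull-back $\mathcal X_\tau$ is a compact manifold of dimension $\dim\tau+2$. By induction on the dimension, fix a singular chain in each $\mathcal X_\tau$ which represents its relative fundamental class, and whose boundary is the alternating sum of the chains fixed for the faces. Let $D$ bound the number of singular simplices in these finitely many chains. Their copies in $X$, summed over the oriented triangles of $S$, form a fundamental cycle.

Finally, choose a $\rho$-equivariant function from the universal cover of $X$ to $\Gamma$. Applying it to the vertices of lifted singular simplices gives a chain map to $C_*(\Gamma)$ which induces $\rho_*$. The images of our chains are the required $z_\tau$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{s4}

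Fix $g$, take $D$ from Proposition~\ref{prop:cut}, and let $G$ be given by Lemma~\ref{lem:G} with $k=280D$. We embed $G$ in a group with three generators, and then retract chains of that group to $G$ with bounded loss.

\subsection{The group}
Let $A=\langle a\rangle$ be infinite cyclic and let $V=G*A$. The Bass--Serre tree $T$ of $V$ has the elements of $V$ as edges. The edge $x$ joins the \emph{$A$-vertex} $xA$ to the \emph{$G$-vertex} $xG$. Put $n_j=2^j$ for $1\leq j\leq 2m$, and
\[
e_i=a^{n_i}g_i\,a^{-n_{m+i}}\quad(1\leq i\leq m),\qquad E=\langle e_1,\dots,e_m\rangle .
\]
Let $Y\subset T$ be the union of the edges $ea^{n_j}$, for $e\in E$ and $1\leq j\leq2m$.

\begin{lemma}\label{lem:Y}
The group $E$ is free on the $e_i$, and $Y$ is a subtree. At each of its $G$-vertices, $Y$ has exactly two edges. They have the form $x$ and $xg_i$ with $x\in Ea^{n_i}$; we call $x$ the first edge. If $xE\neq x'E$, then $xY$ and $x'Y$ have at most one $G$-vertex in common.
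\end{lemma}

\begin{proof}
Map the Cayley tree of the free group on the symbols $e_i$ to $T$ as follows. The vertex $e$ goes to $eA$. The edge from $e$ to $ee_i$ goes to the path with the two edges $ea^{n_i}$ and $ea^{n_i}g_i=ee_ia^{n_{m+i}}$. This map is locally injective, since the $n_j$ are distinct and $g_i\neq1$. So it is an embedding with image $Y$, which proves the first three statements.

Suppose that the subtree $xY\cap x'Y$ has two adjacent edges. If they meet at an $A$-vertex, then $ya^{n_j}=y'a^{n_{j'}}$ and $ya^{n_l}=y'a^{n_{l'}}$ for some $y\in xE$, $y'\in x'E$ and $j\neq l$. The number $2^j-2^l$ determines $j$ and $l$, so $y=y'$. If they meet at a $G$-vertex, then
\[
\{ya^{n_i},\,ya^{n_i}g_i\}=\{y'a^{n_{i'}},\,y'a^{n_{i'}}g_{i'}\}
\]
for some $y\in xE$ and $y'\in x'E$. By Lemma~\ref{lem:G}(b), the elements $g_i^{\pm1}$ are all distinct. Hence $i=i'$, the first edges agree, and again $y=y'$. So for distinct cosets the intersection has at most one edge, and therefore at most one $G$-vertex.
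\end{proof}

Let $F_2$ be free on $s,t$, and embed $E$ in $F_2$ by $e_i\mapsto s^{-i}ts^i$. Define
\[
\Gamma=V*_EF_2 .
\]
This group is finitely presented and contains $G$. It is generated by $a$, $s$ and $t$, because $g_i=a^{-n_i}e_ia^{n_{m+i}}$. Let $T'$ be the Bass--Serre tree of this amalgam. Its edges at the vertex $V$ are the cosets in $V/E$.

\subsection{A bounded retraction}
Let $u$ be a $G$-vertex of $T$, and let $xE\in V/E$. If $u\notin xY$, let $p_u(xE)$ be the edge at $u$ pointing towards $xY$. If $u\in xY$, let it be the first edge of $xY$ at $u$. In both cases $p_u(xE)$ is an element of the coset $u$, and the construction is $V$-equivariant.

For $\eta\in\Gamma$, let $q(\eta)\in V/E$ be the edge of $T'$ at the vertex $V$ pointing towards the vertex $\eta F_2$. Put $p(\eta)=p_G(q(\eta))$. Then $p:\Gamma\to G$ is $G$-equivariant. For $j\geq2$ define $\Psi:C_j(\Gamma)\to C_j(G)$ by
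\begin{equation}\label{eq:psi}
\Psi[\eta_0,\dots,\eta_j]=\sum_{\gamma G\in\Gamma/G}\,[\,p(\gamma^{-1}\eta_0),\dots,p(\gamma^{-1}\eta_j)\,].
\end{equation}
The terms with $\gamma\in V$ are the simplices $[p_u(q(\eta_0)),\dots,p_u(q(\eta_j))]$, where $u$ runs over the $G$-vertices of $T$. The terms belonging to any other coset $\gamma V$ are described in the same way after translation.

\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item[(a)] The sum \eqref{eq:psi} has at most ten nonzero terms.
\item[(b)] $\partial\Psi=\Psi\partial$ on $C_j(\Gamma)$ for $j\geq3$, and $\Psi$ is the identity on $C_j(G)$ for $j\geq2$.
\item[(c)] If $z\in C_2(\Gamma)$ is a cycle, then $\partial\Psi z$ is a linear combination of the simplices $[1,g_i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a nonzero term the first three entries are distinct. So the vertices $\eta_0F_2,\eta_1F_2,\eta_2F_2$ lie in three different directions from $\gamma V$ in $T'$. This determines $\gamma V$, and we translate it to $V$. Let $Y_0,Y_1,Y_2$ be the translates of $Y$ given by the three distinct cosets $q(\eta_i)$. We count the $G$-vertices $u$ at which the three projections are distinct.

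By Lemma~\ref{lem:Y}, at most three such $u$ lie in two or more of the $Y_i$. If $u$ lies in none of them, it is the median of any three points $y_i\in Y_i$, so there is at most one such $u$. Suppose that $u$ lies in $Y_i$ only. Since $Y_i$ has only two edges at $u$, the direction from $u$ to some $Y_l$, $l\neq i$, is not an edge of $Y_i$. Then $u$ is the unique point of $Y_i$ closest to $Y_l$. This gives at most six more vertices.

(b) The first identity holds term by term, and all sums involved are finite by (a). For the second, let $\eta_0,\dots,\eta_j\in G$ be distinct. The tree $Y$ contains the vertex $A$ but not the edge $1$. So $\eta_iY$ misses the vertex $G$ and lies in the direction of the edge $\eta_i$ from it. In particular the cosets $q(\eta_i)=\eta_iE$ are distinct, and only $\gamma\in V$ can contribute. The vertex $u=G$ contributes $[\eta_0,\dots,\eta_j]$. From any other $u$, at least two of the trees $\eta_iY$ lie in the direction of the vertex $G$, so its term is zero.

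(c) Let $W\subset C_1(G)$ be spanned by the $[1,g_i]$. We claim that for $j=1$ all but finitely many terms of \eqref{eq:psi} lie in $W$. A nonzero term has $\gamma V$ on the segment from $\eta_0F_2$ to $\eta_1F_2$. Fix one of these finitely many vertices, and let $Y_0,Y_1$ be the corresponding translates of $Y$. Choose a segment from a point of $Y_0$ to a point of $Y_1$. Discard the vertices $u$ on it, and the possible common $G$-vertex of $Y_0$ and $Y_1$. From any remaining $u$, both ends of the segment lie in the same direction. If $u$ is in neither tree, the two projections agree. If $u$ is in one of them, both projections are edges of that tree at $u$, so the term is $0$ or $\pm[1,g_i]$. This proves the claim.

Hence \eqref{eq:psi} defines a map $C_1(\Gamma)\to C_1(G)/W$, and term by term we get $\partial\Psi z\equiv\Psi\partial z=0$ modulo $W$.
\end{proof}

\subsection*{Finishing the proof}
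By Lemma~\ref{lem:psi}(b), $\Psi$ induces a left inverse $\Psi_*$ of the map $H_4(G;\Q)\to H_4(\Gamma;\Q)$. Choose a linear form $\kappa_0$ on $H_4(G;\Q)$ which is nonzero on the class of the manifold $N$ in Lemma~\ref{lem:G}(c), and put $\kappa=\kappa_0\Psi_*$. Surgery on $N\to K(\Gamma,1)$ in dimensions zero and one gives a manifold $M$ with $\pi_1(M)\cong\Gamma$ and the same class in $H_4(\Gamma)$; see~\cite[Proposition~4]{kr}. It remains to show that $\Psi_*\rho_*[X]=0$.

Take the chains $z_\tau$ of Proposition~\ref{prop:cut}. For each simplex $\tau$ of $S$, the chain $\Psi z_\tau$ involves at most $10D$ simplices.

First, $\Psi z_v$ is a cycle for every vertex $v$. Indeed, by Lemma~\ref{lem:psi}(c) its boundary is a combination of the $[1,g_i]$, and at most $30D$ of these occur. The combination is zero in $H_1(G;\Q)$, so it vanishes by Lemma~\ref{lem:G}(b).

Next, let $\Phi_\tau\subset G$ be generated by the elements $\gamma_0^{-1}\gamma_i$ of all simplices occurring in $\Psi z_{\tau'}$, as $\tau'$ runs over $\tau$ and its faces. There are at most $7\cdot10D\cdot4=k$ such elements. So $\Phi_\tau$ is free, and $H_j(\Phi_\tau;\Q)=0$ for $j\geq2$.

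By induction on $\dim\tau$ we choose $w_\tau\in C_{\dim\tau+3}(\Phi_\tau)$, extended linearly in $\tau$, with
\[
\partial w_\tau=\Psi z_\tau-w_{\partial\tau}.
\]
This is possible because the right side lies in $C_{\dim\tau+2}(\Phi_\tau)$ and is a cycle. For vertices we have just seen this. In higher dimensions its boundary is $\Psi z_{\partial\tau}-(\Psi z_{\partial\tau}-w_{\partial\partial\tau})=0$.

Summing over the oriented triangles of $S$ gives $\Psi z_{[S]}=\partial w_{[S]}$. This completes the proof of Theorem~\ref{thm:main}.

\section{The genus of a four-manifold}\label{s5}

In this section we prove Theorem~\ref{thm:genus}. All Lefschetz fibrations are now over $\S^2$ or over a disc.

\subsection{Stable types}
Let $\Gamma$ be any finitely presented group, let $K=K(\Gamma,1)$, and let $w\in H^2(\Gamma;\Z/2)\cup\{\infty\}$. If $w=\infty$, put $B=BSO\times K$. Otherwise let $B$ be the homotopy fiber of $w_2+w:BSO\times K\to K(\Z/2,2)$. A \emph{$B$-structure} on a manifold is a lift to $B$ of its stable normal Gauss map. It consists of a map $u$ to $K$ and, if $w\neq\infty$, a trivialization of $w_2+u^*w$. Such trivializations form a torsor under $H^1(\,\cdot\,;\Z/2)$.

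A closed $4$-manifold with a $B$-structure is a \emph{normal $1$-smoothing} if $u$ is an isomorphism on $\pi_1$ and, when $w=\infty$, some spherical class has odd square. Every closed $4$-manifold is a normal $1$-smoothing for its fundamental group and a suitable $w$, where $w=\infty$ exactly when the universal cover is not spin. Two normal $1$-smoothings with the same class in the bordism group $\Omega_4(B)$ are stably diffeomorphic. These statements are Proposition~2 and Theorem~C of~\cite{kr}. Our upper bounds come from the following result.

\begin{theorem}\label{thm:real}
Let $N_1,\dots,N_r$ be closed $4$-manifolds with $B$-structures, and suppose that $\Gamma$ is generated by $n$ elements. There is a constant $C$, depending only on the underlying manifolds $N_i$, such that the following holds for every odd $g\geq2n+C$. Each element of the subgroup of $\Omega_4(B)$ generated by the $[N_i]$ is represented by a normal $1$-smoothing which is a genus-$g$ Lefschetz fibration over $\S^2$ with a section.
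\end{theorem}

We will use two facts repeatedly. First, the fiber of $B\to BSO$ is connected and aspherical. So a $B$-structure always extends over $1$-cells and over cells of dimension at least three, and an extension over cells of dimension at least two is unique up to homotopy.

Second, let $\Omega^0\subset\Omega_4(B)$ be the image of $\Omega_4^{SO}$ if $w=\infty$, and of $\Omega_4^{Spin}$ otherwise. The signature is injective on $\Omega^0$. A manifold for which $u$ factors through a graph has its class in $\Omega^0$, because $w$ vanishes on a graph and $\Omega_3^{SO}=\Omega_3^{Spin}=0$.

\subsection{Words and their bordism classes}
Let $\Sigma$ be a surface with a $B$-structure. Call a simple closed curve \emph{admissible} if the structure on $\Sigma\times D^2$ extends over a Lefschetz $2$-handle attached along it. The framings $-1$ and $+1$ give the same condition.

Suppose that $u$ is null-homotopic on a subsurface. If $w=\infty$, all curves in that subsurface are admissible. Otherwise the structure there is a spin structure, with a quadratic form $\phi$ on $H_1(\,\cdot\,;\Z/2)$, and $c$ is admissible exactly when $\phi(c)=1$; see~\cite{st}.

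If $a$ and $b$ are admissible, so are $t_a^{\pm1}(b)$. Indeed, they are isotopic to $b$ through fibers in the boundary of the Lefschetz fibration over the disc with vanishing cycle $a$.

Now let $F$ be a closed surface of genus at least two with a $B$-structure. Let $F^\circ$ be the complement of an open disc, with boundary $\delta$. Let $\G$ be the group with a generator $T_c$ for each isotopy class of admissible nonseparating curves $c\subset F^\circ$, and with the relations
\[
T_aT_bT_a^{-1}=T_{t_a(b)} .
\]
Groups of this kind go back to~\cite{ge}. There are homomorphisms $\G\to\Mod(F^\circ)$, $T_c\mapsto t_c$, and $\ell:\G\to\Z$, $T_c\mapsto1$. An element is \emph{positive} if it is a product of generators without inverses. Positive elements are closed under products and conjugation.

A word is a \emph{relator} if its image in $\Mod(F^\circ)$ is an even power of $t_\delta$. Relators are central in $\G$, since $t_\delta$ fixes all curves. A relator $x$ defines an achiral Lefschetz fibration $X(x)\to\S^2$ with a section of even square. The space $X(x)$ is built from $F$ by attaching $2$-cells along the vanishing cycles, one more $2$-cell completing the section, and cells of dimensions three and four. As $w_2$ vanishes on the section, the $B$-structure extends uniquely to $X(x)$. Put $\beta(x)=[X(x)]\in\Omega_4(B)$.

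\begin{lemma}\label{lem:beta}
The class $\beta(x)$ depends only on the image of $x$ in $\G$, and $\beta(xy)=\beta(x)+\beta(y)$ for relators $x,y$.
\end{lemma}

\begin{proof}
The fiber sum $X(xy)$ is cobordant to $X(x)\sqcup X(y)$ by attaching $F\times D^2\times I$ along neighborhoods of the reference fibers. The structures agree on $F$, so they extend over this cobordism. This proves additivity.

Words that are equal in $\G$ differ by Hurwitz moves, which do not change the fibration, and by insertions or deletions of $T_c^{\pm1}T_c^{\mp1}$. Hurwitz moves bring such a pair to the front of the word without changing the other letters. Finally, $X(T_c^{\pm1}T_c^{\mp1})$ is the double of a fibration $W$ over the disc, so it bounds $W\times I$.
\end{proof}

Let $\Sigma\subset F^\circ$ be a compact subsurface. Let $x_+,x_-$ be positive words whose curves lie in $\Sigma$ and which have the same product in $\Mod(\Sigma)$. They define Lefschetz fibrations $W_\pm$ over the disc with fiber $\Sigma$ and the same boundary open book. Put $N(x_+,x_-)=W_+\cup-W_-$. The structure on $\Sigma$ extends to $W_\pm$. The two extensions agree on the boundary, which is obtained from $\Sigma$ by attaching cells of dimensions two and three. So $N(x_+,x_-)$ has a unique $B$-structure extending that of $\Sigma$.

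\begin{lemma}\label{lem:fold}
$\beta(x_+x_-^{-1})=[N(x_+,x_-)]$.
\end{lemma}

\begin{proof}
Write $N=N(x_+,x_-)$, and let $\Sigma^c$ be the closure of $F\setminus\Sigma$. Then $N=N_0\cup(\partial\Sigma\times D^3)$, where $N_0$ is an achiral fibration over $\S^2$ with fiber $\Sigma$. Also $X(x_+x_-^{-1})=N_0\cup(\Sigma^c\times\S^2)$. Attaching $\Sigma^c\times D^3$ to $N\times I$ along $\partial\Sigma\times D^3$ gives a cobordism between the two. It has the homotopy type of $N\cup_\Sigma F$, so it carries the required structure.
\end{proof}

Baykur~\cite[Section~5]{b}, building on~\cite{ef}, proved that every closed $4$-manifold is a union $W_+\cup-W_-$ of two Lefschetz fibrations over the disc, with bounded fibers and homologically nontrivial vanishing cycles, which induce the same open book on the common boundary. If the manifold has a $B$-structure, we restrict it to the page. The vanishing cycles are then admissible.

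Call a finite set of curves \emph{linked} if any two of them are joined by a sequence in the set whose consecutive members meet exactly once. If $a$ and $b$ meet once, then $T_aT_b$ conjugates $T_a$ to $T_b$. So in the subgroup generated by a linked set all the generators are conjugate, and every element $x$ has the form
\begin{equation}\label{eq:comm}
x=T_c^{\ell(x)}\cdot(\mbox{a product of commutators of elements of this subgroup}).
\end{equation}

\subsection{Two local relators}\label{ss:local}
Let $S$ be a surface of genus five with one boundary component, and let $c_1,\dots,c_{10}$ be a chain in it. Give $S$ the constant map to $K$ and the spin structure with $\phi(c_i)=1$ for all $i$. For $h=1,2,4$, let $d_h,d_h'$ bound a neighborhood of $c_1\cup\dots\cup c_{2h+1}$. Each of them meets $c_{2h+2}$ once, and for $h=2,4$ they have $\phi=1$. For these two values, the chain relation gives relators
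\[
r_h=(T_{c_1}\cdots T_{c_{2h+1}})^{2h+2}\,T_{d_h}^{-1}T_{d_h'}^{-1}
\]
whenever $S\subset F^\circ$.

In Lemma~\ref{lem:fold} for $r_h$, the piece $W_+$ is the Milnor fiber of the singularity $z^2+x^{2h+2}+y^{2h+2}$, of signature $1-2(h+1)^2$. The piece $W_-$ has intersection form $(-2)$. The map of their union to $K$ is null-homotopic. So $\beta(r_h)$ lies in $\Omega^0$ and has signature $-2h(h+2)$, in agreement with~\cite{en}. The pair $(\ell,\sigma)$ is $(28,-16)$ for $r_2$ and $(88,-48)$ for $r_4$. Therefore
\[
\lambda=r_4r_2^{-3}\ \mbox{ has }\ (\ell,\sigma)=(4,0),\qquad
\nu=r_4^7r_2^{-22}\ \mbox{ has }\ (\ell,\sigma)=(0,16).
\]
In particular $\beta(\lambda)=0$.

The fourteen curves involved are linked. By \eqref{eq:comm}, $\nu$ is a product of $b$ commutators of words in these curves. This identity uses only relations among curves of $S$ with $\phi=1$, so $b$ is a universal constant. Put $L=2b+1$.

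\subsection{The building block}
Let $\Sigma$ be a compact surface with nonempty boundary and a $B$-structure, and let $h=b_1(\Sigma)\geq1$. The surface $\widehat\Sigma=\partial(\Sigma\times[0,1])$ has genus $h$ and retracts onto $\Sigma=\Sigma\times1$. Fix a disc $\Delta\subset\widehat\Sigma\setminus\Sigma$, and let $\widehat\Sigma^\circ$ be the complement of its interior.

\begin{proposition}\label{prop:block}
There are a surface $F$ of genus $2h+1$, an embedding $\widehat\Sigma^\circ\subset F^\circ$, a map $F\to\widehat\Sigma$ extending the inclusion of $\widehat\Sigma^\circ$, a $B$-structure on $F$ and a positive word $\Theta$ such that
\begin{enumerate}
\item[(a)] the structure extends that of $\Sigma$, and its map to $K$ is the composition $F\to\widehat\Sigma\to\Sigma\to K$;
\item[(b)] $\Theta$ moves $\widehat\Sigma^\circ$ to a disjoint subsurface of $F^\circ$;
\item[(c)] $\zeta=\Theta^4$ is a relator, and $\beta(\zeta)\in\Omega^0$ has signature $-16$;
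\item[(d)] the curves of $\Theta$ normally generate the kernel of the epimorphism $\pi_1(F)\to\pi_1(\widehat\Sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a branched cover $f:\widehat\Sigma\to\CP^1$ of degree four, with simple branch points lying over distinct finite values, and pull back the complex structure. Choose $R>0$ so that the critical values lie in $|y|<R/2$. The preimage of $|y|\geq R/2$ consists of four discs, and after an isotopy we may assume that they lie inside $\Delta$. Write $f=s_0/s_1$, with sections $s_i$ of $f^*\mathcal O(1)$. Choose the square root $\mathcal L$ of this bundle for which the double cover $\xi^2=s_1$ is trivial over $\widehat\Sigma^\circ$.

Let $Z$ be the double cover of $\widehat\Sigma\times\CP^1$ defined in $\mathcal L\boxtimes\mathcal O(2)$ by
\[
z^2=s_0(x)-(R+t^4)\,s_1(x).
\]
Its branch curve is smooth, because $R$ and $\infty$ are regular values of $f$. This curve has square $32$, so $\sigma(Z)=-16$. The canonical bundle of $Z$ is pulled back from a bundle of degree $2h$ on $\widehat\Sigma$, so $Z$ is spin.

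The projection $Z\to\widehat\Sigma$ is an elliptic fibration with reduced fibers. Over a zero $x_\infty$ of $s_1$, the fiber is a pair of tangent rational curves, which is simply connected. It follows that $\pi_1(Z)\cong\pi_1(\widehat\Sigma)$.

The projection to $t$ is a Lefschetz fibration of genus $2h+1$ with irreducible fibers. Either rational curve over $x_\infty$ is a section, of square $-2$ by adjunction. This fibration is the pull-back, by $y=R+t^4$, of the family $z^2=s_0-ys_1$. Let $F$ be the fiber over $t=0$, that is, over $y=R$. Let $\Theta$ be a monodromy factorization of the family over the disc $|y|\leq R$, relative to the section $z=\sqrt{s_0(x_\infty)}$. The preimage of this disc consists of four copies of it meeting at $t=0$. So the factorization of $Z$ is $\Theta^4=t_\delta^2$. This also gives (d).

For $|y|=R$ and $x\in\widehat\Sigma^\circ$ we have $|f(x)/y|\leq1/2$, and we can write
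\[
z=\sqrt{-y}\,\bigl(1-f(x)/y\bigr)^{1/2}\,\xi,\qquad \xi^2=s_1(x).
\]
So the part of $F$ over $\widehat\Sigma^\circ$ consists of two copies of $\widehat\Sigma^\circ$, and they are exchanged as $y$ goes around the circle. Identifying $\widehat\Sigma^\circ$ with one of the copies, we get (b).

Let $u$ be the composition $Z\to\widehat\Sigma\to\Sigma\to K$. If $w\neq\infty$, then $w_2(Z)=0$ and $u^*w=0$, so $Z$ has $B$-structures with this map. As $\Sigma$ is a retract of $Z$, the restriction $H^1(Z;\Z/2)\to H^1(\Sigma;\Z/2)$ is onto. Hence one of these structures restricts to the given one on $\Sigma$. If $w=\infty$, the map $u$ is itself such a structure. Restrict it to $F$. Then (a) holds, and the curves of $\Theta$ are admissible. Since $\Sigma$ is homotopy equivalent to a graph, (c) holds as well.
\end{proof}

The number of copies of $\zeta$ in the next lemma does not depend on $x$, $y$ or the genus. This is what will allow us to control the signature.

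\begin{lemma}\label{lem:comm}
If $x,y\in\G$ are words in curves lying in $\widehat\Sigma^\circ$, then $xyx^{-1}y^{-1}\zeta^2$ is positive.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:block}(b), $x'=\Theta x\Theta^{-1}$ is a word in curves disjoint from $\widehat\Sigma^\circ$. So it commutes with $y$. Hence, with $v=xx'^{-1}=(x\Theta x^{-1})\Theta^{-1}$, we have
\[
xyx^{-1}y^{-1}=v\cdot yv^{-1}y^{-1}.
\]
The right side is a product of two conjugates of $\Theta$ and two conjugates of $\Theta^{-1}$. Now use that $\zeta$ is central and $\Theta^{-1}\zeta=\Theta^3$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:real}}
We first choose the surface. Write $N_i=N(x_{i,+},x_{i,-})$ by Baykur's theorem, with page $\Sigma_i$. Let $\Sigma_0$ be a disc with $n$ bands, carrying a $B$-structure for which $\pi_1(\Sigma_0)\to\Gamma$ is onto. Form the boundary connected sum of $\Sigma_0,\dots,\Sigma_r$ and of $L$ copies $S_1,\dots,S_L$ of $S$.

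Let $c_0$ be the curve $c_1$ of $S_1$. Let $c$ be a vanishing cycle of some $N_i$, or the curve $c_1$ of some $S_l$ with $l\geq2$. Every component of the complement of $c\cup c_0$ meets the boundary, and there is a properly embedded arc meeting each of $c$ and $c_0$ once. For each such $c$, attach a band that closes the arc to a simple closed curve. Lefschetz handles along the new curves cancel the bands. So the structure extends over the bands in such a way that the new curves are admissible.

Let $\mathcal C$ consist of these new curves, the vanishing cycles of the $N_i$, and the fourteen curves in each $S_l$. If $w=\infty$, add the curve $d_1$ of $S_1$. Then $\mathcal C$ is a linked set of admissible nonseparating curves.

Take the boundary connected sum with any number of annuli, with constant map to $K$ and admissible core, and call the result $\Sigma'$. Add two more such annuli $A_1,A_2$, with cores $a_1,a_2$, to obtain $\Sigma$. Apply Proposition~\ref{prop:block} to $\Sigma$. The genus $g=2b_1(\Sigma)+1$ can be any odd number at least $2n+C$, where $C$ depends only on the chosen decompositions of the $N_i$.

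\medskip\noindent{\it Step 1: a positive relator with trivial class.}
Let $\nu_l$ be the copy of $\nu$ in $S_l$. Words in different $S_l$ commute. So $\nu_1\cdots\nu_L$ is still a product of $b$ commutators, and $\nu_1\cdots\nu_L\zeta^{2b}$ is positive by Lemma~\ref{lem:comm}. Put
\[
\omega=\nu_1\cdots\nu_L\,\zeta^{L}.
\]
Since $L=2b+1$, the element $\omega\zeta^{-1}$ is positive. The class $\beta(\omega)$ lies in $\Omega^0$ and has signature $16L-16L=0$. Hence $\beta(\omega)=0$.

\medskip\noindent{\it Step 2: the fundamental group.}
We claim that the kernel of $\pi_1(\widehat\Sigma)\to\Gamma$ is normally generated by a finite set $\mathcal K$ of admissible nonseparating curves in $\widehat\Sigma^\circ$.

Let the elements $\gamma_j$, finite in number, normally generate the kernel of $\pi_1(\Sigma')\to\Gamma$. Sliding the handle $A_1\times[0,1]$ along $\gamma_j$ gives a nonseparating simple closed curve on the boundary of the handlebody $(\Sigma'\natural A_1)\times[0,1]$ which represents $a_1\gamma_j$ in this handlebody. These curves, the cores $a_1,a_2$, and the meridians of the handles of $\Sigma\times[0,1]$ normally generate the kernel. We may take them all in $\widehat\Sigma^\circ$, and disjoint from $a_2$, except that the meridian of $A_2\times[0,1]$ is instead disjoint from $a_1$.

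If one of these curves $c$ is not admissible, then $w\neq\infty$. Replace $c$ by a band sum with the core $a_i$ disjoint from it. The pair of pants so obtained is null-homotopic in $K$, and the new curve has $\phi=\phi(c)+\phi(a_i)=1$. It is nonseparating, and the normal closure has not changed. This proves the claim.

Let $U$ be the positive word obtained by writing out
\[
\zeta\prod_{c\in\mathcal K}T_c\zeta T_c^{-1},
\]
with each conjugate expanded letter by letter. In $\G$ it equals $\zeta^{|\mathcal K|+1}$.

Suppose that a positive relator $x$ contains $U$. We show that $\pi_1(X(x))\to\Gamma$ is an isomorphism. Let $\psi:\pi_1(F^\circ)\to\pi_1(X(x))$ be the natural epimorphism, with base point on $\delta$. A twist about a curve killed by $\psi$ preserves $\psi$. So for $c\in\mathcal K$ both $\Theta$ and $t_c\Theta t_c^{-1}$ preserve $\psi$, and therefore so does $t_ct_{\Theta(c)}^{-1}$. By Proposition~\ref{prop:block}(b), there is a based loop crossing $c$ once and missing $\Theta(c)$. Evaluating on it shows that $\psi$ kills $c$. By Proposition~\ref{prop:block}(d), $\psi$ now factors through $\pi_1(\widehat\Sigma)/\langle\!\langle\mathcal K\rangle\!\rangle=\Gamma$. The resulting epimorphism $\Gamma\to\pi_1(X(x))$ is a right inverse of $\pi_1(X(x))\to\Gamma$, so both are isomorphisms.

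If $w=\infty$, let $U'=T_{c_1}T_{c_3}T_{d_1}$, with curves in $S_1$. These three curves bound a pair of pants, which together with the three thimbles forms a sphere of square $-3$. If $w\neq\infty$, let $U'$ be empty. In both cases, a positive relator containing $U$ and $U'$ defines a normal $1$-smoothing.

\medskip\noindent{\it Step 3: the bordism class.}
Let $\alpha$ be in the subgroup generated by the $[N_i]$. By Lemmas~\ref{lem:beta} and~\ref{lem:fold}, there is a relator $\mu$ in the curves of $\mathcal C$ with $\beta(\mu)=\alpha$. Take $\lambda$ in $S_1$, and choose $j\geq0$ so that $x=U'^{-1}\mu\lambda^j$ has $\ell(x)\geq0$. By \eqref{eq:comm} and Lemma~\ref{lem:comm}, $x\zeta^e$ is positive for some $e\geq0$. Writing the last two factors as positive words, we obtain the positive word
\[
U'\cdot U\cdot(x\zeta^e)\cdot(\omega\zeta^{-1})^{e+|\mathcal K|+1}.
\]
In $\G$ it equals $\mu\lambda^j\omega^{e+|\mathcal K|+1}$. So it is a relator with class $\alpha$. It defines a genus-$g$ Lefschetz fibration with a section and nonseparating vanishing cycles, which is a normal $1$-smoothing by Step~2. This proves Theorem~\ref{thm:real}.

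\subsection{The proof of Theorem~\ref{thm:genus}}
Make $M$ a normal $1$-smoothing in the appropriate $B$. For (a), apply Theorem~\ref{thm:real} with $N_1=M$, and then Kreck's theorem.

For (b), note that there are finitely many choices of $w$, since $\Gamma$ is finitely presented. If $w=\infty$, then $\Omega_4(B)\cong\Z\oplus H_4(\Gamma;\Z)$. Otherwise $\Omega_4(B)$ has a filtration whose quotients are subquotients of $\Z$, $H_2(\Gamma;\Z/2)$, $H_3(\Gamma;\Z/2)$ and $H_4(\Gamma;\Z)$; see~\cite{t}. So each $\Omega_4(B)$ is finitely generated, and we apply Theorem~\ref{thm:real} to a set of generators.

In (c), the class of $M$ is a multiple of the class of $\CP^2$ with the constant map to $K$. So the upper bound is Theorem~\ref{thm:real} with $N_1=\CP^2$. The lower bound holds because the fundamental group of the fiber maps onto $\Gamma$.

For (d), take $M$ from Theorem~\ref{thm:main} and add a copy of $\CP^2$. Stable diffeomorphism preserves the fundamental group and the class in its homology. So Theorem~\ref{thm:main} excludes the genera $2,\dots,g$. Genera $0$ and $1$ are excluded because $\Gamma$ is not abelian.

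\section{Other invariants and problems}\label{s6}

Korkmaz's invariant $g(\Gamma)$ is the minimum of $g(M)$ over the closed $4$-manifolds with fundamental group $\Gamma$. Let $\overline g(\Gamma)$ be the supremum over the same manifolds. By Theorem~\ref{thm:genus}(b), it is finite for finite groups, finitely generated abelian groups, hyperbolic groups and braid groups, for example. The two invariants behave very differently. On groups with three generators, $g(\Gamma)$ is bounded by Theorem~\ref{thm:genus}(c), while $\overline g(\Gamma)$ is unbounded by Theorem~\ref{thm:genus}(d).

Our results leave the following questions open.

\medskip
{\bf Problem 1.} The group in Theorem~\ref{thm:main} depends on $g$. Is there a single finitely presented group with $\overline g(\Gamma)=\infty$?

{\bf Problem 2.} Does Theorem~\ref{thm:genus}(c) hold when the universal cover is spin? In that case the bordism group has further terms coming from $H_2(\Gamma;\Z/2)$ and $H_3(\Gamma;\Z/2)$.

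{\bf Problem 3.} How fast can $\overline g(\Gamma)$ grow with the length of a presentation of a three-generator group with finitely generated homology?

{\bf Problem 4.} Which stable types have genus two? This contains the question of~\cite{k} whether a genus-two Lefschetz fibration with singular fibers has abelian fundamental group, which we do not settle.

\end{document}
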